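# A short proof of the geometric classification of nilpotent algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaygorodov, Khrypchenko and Lopes proved that the varieties of $n$-dimensional nilpotent, commutative nilpotent and anticommutative nilpotent algebras are irreducible, computed their dimensions, and exhibited generic families. We give a short, self-contained proof, valid in every characteristic. The dimensions come from counting algebras together with generators, and the generic families come from choosing the generators well. The same count answers their question on algebras of higher arity.

## 1. Introduction

Let $K$ be an algebraically closed field, let $n\ge2$, and let $V=K^n$ have standard basis $e_1,\dots,e_n$. A *law* is a bilinear product on $V$. It is *nilpotent* if all products with sufficiently many factors vanish, however bracketed. We consider three *types* of law: arbitrary, commutative, and anticommutative (meaning $v^2=0$ for all $v$).

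Fix a type and let $\mathcal N$ be the set of nilpotent laws of that type. The group $G=\mathrm{GL}(V)$ acts by $(g\cdot\mu)(u,v)=g\mu(g^{-1}u,g^{-1}v)$, and its orbits are the isomorphism classes.

**Theorem 1.** *The set $\mathcal N$ is Zariski closed and irreducible. For the three types its dimension is, respectively,*
$$\frac{n(n-1)(n+1)}3,\qquad \frac{n(n-1)(n+4)}6,\qquad \frac{(n-2)(n^2+2n+3)}6 .$$

Write $e_ie_j=\sum_k c_{ij}^ke_k$. The following families are those of [1, Definitions 10, 15, 33]. Each consists of all laws with $c_{ij}^k=0$ for $k\le\max(i,j)$ that satisfy the listed conditions.

- $\mathcal R_n$ (arbitrary type, $n\ge3$): $e_i^2=e_{i+1}$ for $1\le i<n$; $c_{1j}^{j+1}=0$ for $2\le j<n$; and $c_{21}^3=1$.
- $\mathcal S_n$ (commutative, $n\ge4$): $e_i^2=e_{i+1}$ for $1\le i<n$; $c_{1j}^{j+1}=0$ for $2\le j<n$; $c_{23}^4=1$; and $c_{12}^4\ne0$.
- $\mathcal T_n$ (anticommutative, $n\ge6$): $e_ie_{i+1}=e_{i+2}$ for $1\le i\le n-2$; $c_{1i}^{i+2}=c_{2i}^{i+2}=0$ for $4\le i\le n-2$; and
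$$c_{13}^4=c_{14}^5=c_{24}^5=c_{15}^6=c_{25}^6=c_{13}^6=0,\qquad c_{13}^5\ne0,\qquad c_{35}^6=c_{46}^7=1.$$
The condition on $c_{46}^7$ is omitted when $n=6$.

The conditions concern distinct structure constants, so the families are nonempty.

**Theorem 2.** *Let $\mathcal F$ be the family of the given type. Then $\mathcal F$ is generic, that is, $G\cdot\mathcal F$ is dense in $\mathcal N$. More precisely, every $\nu\in\mathcal N$ lies on a line all but finitely many points of which are isomorphic to members of $\mathcal F$. An explicit algorithm produces these members and the isomorphisms.*

### Previous work

For $K=\mathbb C$, Theorem 1 is due to Kaygorodov, Khrypchenko and Lopes [1, Theorems A, B, C]. They also prove that the three families are generic, by an inductive construction of degenerations [1, Theorems 14, 21, 35]. Theirs is the only proof I know of, and it is the one cited in the surveys [5, 6].

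That proof builds the families by central extensions and determines their automorphism groups and isomorphism classes. The anticommutative case needs separate calculations in dimensions 4, 5, 6 and 7. A double recursion then constructs a degeneration to every nilpotent algebra. The initial cases are taken from the classifications [2, 3, 4].

### What is new

- Theorem 1 is proved for all three types and all $n$ by one isomorphism, (3) below. The generic families play no part in it.
- Theorem 2 is proved by a few changes of generators. Degenerations are obtained by making these changes along a line.
- No classification, cohomology or automorphism group is needed. We use only basic facts on irreducibility and dimension, and the characteristic is arbitrary.
- Section 4 answers the open question in [1, §5.3].

Lemma 1 is essentially [1, Lemma 3 and Proposition 5], and we repeat its short proof. The recursions (2) are suggested by the families of [1]. Adjoining generators imitates the classical use of a cyclic vector for a nilpotent matrix; compare [7]. A related fibre-dimension count, for the different variety of nilpotent evolution algebras, appears in [8, §2.1.7].

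## 2. Proof of Theorem 1

Put $d=2$ for the anticommutative type and $d=1$ otherwise.

The *flag* of a basis $x_1,\dots,x_n$ consists of the subspaces $F_k=\langle x_k,\dots,x_n\rangle$, with $F_k=0$ for $k>n$. The basis is *triangular* for a law if
$$VF_k+F_kV\subseteq F_{k+1}\quad\text{for all }k. \tag{1}$$
Equivalently, its structure constants satisfy $c_{ij}^k=0$ for $k\le\max(i,j)$. In that case $VV\subseteq F_{d+1}$; for $d=2$ this uses $x_1^2=0$.

Let $W$ be the vector space of laws of the given type for which the standard basis is triangular. The $(k+1)$-st coordinate of such a law is an arbitrary bilinear, symmetric or alternating form in the first $k$ coordinates. Hence
$$\dim W=\sum_{k=1}^{n-1}w(k),\qquad\text{where } w(k)=k^2,\quad \binom{k+1}2,\quad \binom k2\quad\text{respectively.}$$

**Lemma 1.** *$\mathcal N=G\cdot W$, and this set is closed and irreducible.*

*Proof.* For a nilpotent law, let $x_n$ be a nonzero product with as many factors as possible, a single factor being allowed. Then $x_nV=Vx_n=0$, and induction applied to $V/Kx_n$ gives a triangular basis.

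Conversely, given a triangular basis, every product of at least $2^k$ factors lies in $F_{k+1}$. This follows by induction on $k$, since one of its two halves has at least $2^{k-1}$ factors.

Thus $\mathcal N=G\cdot W$. It is closed because it is defined by the vanishing of all products of at least $2^n$ factors. It is irreducible because it is an image of $G\times W$. ∎

Given a law and vectors $x_1,\dots,x_d$, the *chain* they generate is the sequence $x_1,\dots,x_n$ defined by
$$x_{k+1}=x_k^2\quad(d=1),\qquad\qquad x_{k+1}=x_{k-1}x_k\quad(d=2) \tag{2}$$
for $d\le k<n$. A chain that is a basis is a *chain basis*.

**Lemma 2.** *Every chain basis of a nilpotent law is triangular.*

*Proof.* Let $(F_k)$ be the flag of some triangular basis, and let $x$ be a chain basis. Then $x_{d+1}\in VV\subseteq F_{d+1}$, so (1) and (2) give $x_k\in F_k$ for all $k>d$. Comparing dimensions, $\langle x_k,\dots,x_n\rangle=F_k$ for $k>d$. So the flag of $x$ satisfies (1) for $k>d$. It satisfies (1) for $k\le d$ because $VV\subseteq F_{d+1}$. ∎

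*Proof of Theorem 1.* Let $C\subseteq W$ consist of the laws for which the standard basis is a chain. The relation (2) for $e_{k+1}$ prescribes $n-k$ coordinates on $W$, and different $k$ involve different coordinates. So $C$ is an affine subspace of codimension $\sum_{k=d}^{n-1}(n-k)=\binom{n-d+1}2$.

Consider the open set
$$\Omega=\{(\mu,x_1,\dots,x_d)\in\mathcal N\times V^d:\ x_1,\dots,x_d\text{ generate a chain basis of }\mu\}.$$
The map
$$G\times C\longrightarrow\Omega,\qquad (g,\rho)\longmapsto(g\cdot\rho,\ ge_1,\dots,ge_d) \tag{3}$$
is an isomorphism. Its inverse takes $g$ to be the matrix whose columns are the chain $x_1,\dots,x_n$, and takes $\rho=g^{-1}\cdot\mu$, which lies in $C$ by Lemma 2.

Thus $\Omega$ is a nonempty open subset of the irreducible variety $\mathcal N\times V^d$, and
$$\dim\mathcal N+dn=n^2+\dim W-\binom{n-d+1}2 .$$
Rearranging,
$$\dim\mathcal N=\dim W+\binom n2-\binom d2. \tag{4}$$
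For the three types this equals
$$\frac{n(n-1)(2n-1)}6+\binom n2,\qquad \binom{n+1}3+\binom n2,\qquad \binom n3+\binom n2-1,$$
which are the stated numbers. ∎

## 3. Proof of Theorem 2

We give an algorithm that takes $\mu\in W$ and finds a basis in which $\mu$ has the structure constants of a member of $\mathcal F$. Along the way we **assume** that certain quantities are nonzero. Section 3.3 shows that these assumptions hold on a dense open set.

Start with the chain generated by $e_1,\dots,e_d$, and **assume** that its determinant is nonzero. Throughout, $x$ is the current chain basis, $(F_k)$ is its flag, and $c_{ij}^k$ are its structure constants. By Lemma 2, (1) always holds. Each step chooses new generators $y_1,\dots,y_d$ and replaces $x$ by their chain $y$.

To see that $y$ is again a basis, we use the following observation.

> $(*)$ If $y_k\equiv x_k \pmod{F_{k+1}}$ for $d$ consecutive values of $k$, then the same holds for all larger $k$.

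Indeed, work modulo $F_{k+2}$ and use (1). For $d=1$ we get $y_k^2\equiv x_k^2$. For $d=2$ we get $y_{k-1}y_k\equiv(x_{k-1}+sx_k)x_k=x_{k-1}x_k$, where $s$ is some scalar.

We also use that rescaling each $x_k$ by $\lambda_k\neq0$ multiplies $c_{ij}^k$ by $\lambda_i\lambda_j/\lambda_k$. In particular, rescaling does not change which constants vanish.

### 3.1. The families $\mathcal R_n$ and $\mathcal S_n$

**Step 1.** Let $\varphi_j(v)$ be the coefficient of $x_{j+1}$ in $vx_j$. By (1), $\varphi_j(v)=0$ if and only if $vF_j\subseteq F_{j+2}$. We have $\varphi_j(x_j)=1$, and $\varphi_j(x_k)=0$ for $k>j$. Solving a unitriangular linear system therefore gives
$$y_1\in x_1+\langle x_2,\dots,x_{n-1}\rangle\quad\text{with}\quad y_1F_j\subseteq F_{j+2}\quad(2\le j<n).$$
By $(*)$, $y$ is a basis with the same flag. In this basis $c_{1j}^{j+1}=0$ for $2\le j<n$.

**Step 2.** Take $y_1=\lambda x_1$. This rescales $x_k$ by $\lambda^{2^{k-1}}$, so it divides $c_{21}^3$ by $\lambda$ and $c_{23}^4$ by $\lambda^2$.

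For the arbitrary type, **assume** $c_{21}^3\ne0$ and take $\lambda=c_{21}^3$. The result lies in $\mathcal R_n$.

For the commutative type, **assume** $c_{23}^4c_{12}^4\ne0$ and take $\lambda^2=c_{23}^4$. The result lies in $\mathcal S_n$.

### 3.2. The family $\mathcal T_n$

In this subsection the index $a$ ranges over $\{1,2\}$.

**Step 1.** The subspace $L=\{v: vF_4\subseteq F_7\}$ is the common kernel of three linear forms: the coefficient of $x_5$ in $vx_4$, that of $x_6$ in $vx_5$, and that of $x_6$ in $vx_4$. At $v=x_3,x_4,x_5$ this triple of forms takes the values
$$(1,c_{35}^6,0),\qquad(0,1,0),\qquad(0,0,-1).$$
Hence $V=L\oplus\langle x_3,x_4,x_5\rangle$.

Let $y_1$ and $y_2$ be the projections to $L$ of $x_1-c_{13}^4x_2$ and $x_2$. By $(*)$, $y$ is a basis with the same flag. Also $y_1x_3\in F_5$, because $x_2x_3=x_4$ and $F_3x_3\subseteq F_5$. So after this step
$$x_1F_3\subseteq F_5,\qquad x_1F_4+x_2F_4\subseteq F_7. \tag{5}$$
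This says exactly that $c_{13}^4=c_{a4}^5=c_{a4}^6=c_{a5}^6=0$.

**Step 2.** Put $\alpha=c_{13}^5$ and $\beta=c_{35}^6$, and **assume** $\alpha\beta\ne0$. Take $y_1=x_1$ and $y_2=x_2+sx_1$. Then
$$y_3=x_3,\qquad y_4\equiv x_4+s\alpha x_5\pmod{F_6},\qquad y_5\equiv x_5+s\alpha\beta x_6\pmod{F_7}.$$
By $(*)$, applied from $k=3,4$, the chain $y$ is a basis with the same $F_k$ for $k\ge3$. So (5) persists. Modulo $F_7$,
$$y_1y_3\equiv\alpha x_5+c_{13}^6x_6\equiv\alpha y_5+(c_{13}^6-s\alpha^2\beta)\,y_6 .$$
Choose $s=c_{13}^6/(\alpha^2\beta)$. Then the new $c_{13}^6$ is zero.

**Step 3.** For $i=5,\dots,n-2$ in turn, take $y_a=x_a+c_{ai}^{i+2}x_{i+1}$. By $(*)$, $y$ is a basis with the same flag. Since $F_{i+1}$ is an ideal, $y_k\equiv x_k\pmod{F_{i+1}}$ for all $k$. Applying (1) and (2) twice improves this to
$$y_k\equiv x_k\pmod{F_{i+2}}\quad(k\ge3),\qquad\quad y_k\equiv x_k\pmod{F_{i+3}}\quad(k\ge5).$$
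Consequently, for all $p,q$,
$$y_py_q\equiv x_px_q=\sum_{k\ge3}c_{pq}^kx_k\equiv\sum_{k\ge3}c_{pq}^ky_k\pmod{F_{i+2}}.$$
So no constant with upper index at most $i+1$ changes, and these include all the zeros created so far. Since $i\ge5$, we also have
$$y_ay_i\equiv y_ax_i=x_ax_i-c_{ai}^{i+2}x_{i+2}\equiv c_{ai}^{i+1}x_{i+1}\equiv c_{ai}^{i+1}y_{i+1}\pmod{F_{i+3}}.$$
So the new $c_{ai}^{i+2}$ is zero.

**Step 4.** **Assume** $c_{13}^5c_{35}^6c_{46}^7\ne0$, omitting the last factor if $n=6$. Take $y_a=\lambda_ax_a$. This rescales $x_k$ by $\lambda_k$, where $\lambda_{k+1}=\lambda_{k-1}\lambda_k$. It multiplies $c_{35}^6$ by $\lambda_3/\lambda_4=1/\lambda_2$, and $c_{46}^7$ by $\lambda_4/\lambda_5=1/(\lambda_1\lambda_2)$.

Choose $\lambda_2=c_{35}^6$ and $\lambda_1=c_{46}^7/c_{35}^6$, or $\lambda_1=1$ if $n=6$. The result lies in $\mathcal T_n$.

### 3.3. Density and degenerations

Let $U\subseteq W$ be the set of laws for which all the assumptions hold. Each assumption is the nonvanishing of a function of $\mu$ that is regular wherever the previous assumptions hold. Hence $U$ is open. The algorithm shows that $U\subseteq G\cdot\mathcal F$.

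Moreover $\mathcal F\subseteq U$. Indeed, for a member of $\mathcal F$ the initial chain is the standard basis, every assumption holds by the definition of $\mathcal F$, and every step leaves the basis unchanged (take $1$ as the square root of $1$).

Now let $\nu\in\mathcal N$. By Lemma 1 we may suppose that $\nu\in W$. Choose any $\rho\in\mathcal F$ and put
$$\mu_t=(1-t)\nu+t\rho\in W.$$
Since $\mu_1\in U$, we have $\mu_t\in U$ for all but finitely many $t$. For these $t$, the algorithm returns a basis, with matrix $g(t)$, and a law $\rho(t)\in\mathcal F$ such that
$$g(t)\cdot\rho(t)=(1-t)\nu+t\rho. \tag{6}$$
Therefore $\nu=\mu_0\in\overline{G\cdot\mathcal F}$, and (6) is an explicit degeneration. (If $\nu=\rho$, any line in $W$ through $\nu$ has the required property.) ∎

**Remark 1.** The entries of $g(t)$ and $\rho(t)$ are rational in $t$, apart from one square root in the commutative case. Over $\mathbb C$ the root can be removed. Substitute $t=u^2$, expand the entries as Laurent series in $u$, and truncate at a sufficiently high order. This preserves the conditions defining $\mathcal F$ and the limit $\nu$ as $u\to0$.

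**Remark 2.** Every change of basis above is lower triangular except Step 2 of §3.2. The proof of [1, Theorem 35], as worded in the arXiv version, asks for lower triangular changes in the anticommutative case too, but these cannot suffice. Take $n=7$. The lower triangular group $B$ has dimension 28, and $\mathcal T_7$ has dimension 8. Every member of $\mathcal T_7$ is fixed by the two-parameter subgroup $e_a\mapsto e_a+s_ae_7$ ($a=1,2$). Hence $\dim\overline{B\cdot\mathcal T_7}\le34<35=\dim W$. The statement of that theorem is unaffected, as Theorem 2 shows.

## 4. Higher arity

Fix $m\ge2$ and $a,c\ge0$ with $a+c\le m$. Consider $m$-linear products $[v_1,\dots,v_m]$ on $V$ that are alternating in $a$ specified arguments and symmetric in $c$ others. Nilpotency is defined as before. The open question in [1, §5.3] asks for the dimension of the variety of nilpotent laws of this kind.

Put $d=\max(a,1)$. If $n<d$, the only such law is zero.

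**Theorem 3.** *For $n\ge d$, these nilpotent laws form an irreducible variety of dimension*
$$\sum_{k=1}^{n-1}\binom ka\binom{k+c-1}{c}k^{\,m-a-c}+\binom n2-\binom d2 .$$

*Proof.* Reorder the arguments so that the alternating ones come first. Call a basis triangular if every product with an argument in $F_k$ lies in $F_{k+1}$. The $k$-th summand above is the dimension of the space of $m$-linear forms on $K^k$ with the given symmetries. So the sum is $\dim W$.

Lemma 1 holds with $m^k$ in place of $2^k$. In a triangular basis, a nonzero product of basis vectors involves at least $d$ distinct indices, one of which is at least $d$. So all products lie in $F_{d+1}$.

Define chains by
$$x_{k+1}=[\,x_{k-d+1},\dots,x_k,\ \underbrace{x_k,\dots,x_k}_{m-d}\,]\qquad(d\le k<n).$$
The proof of Lemma 2 is unchanged. The first $d$ arguments in this relation are distinct, and its largest input index is $k$. So the relation for $e_{k+1}$ again prescribes $n-k$ coordinates on $W$, and different $k$ involve different coordinates. The isomorphism (3) and formula (4) follow as before. ∎
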